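# Interference Networks with Nearly Linear Feedback Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Interference alignment (IA) gives each of $m$ users half of its interference-free multiplexing gain. When channel state must be fed back over the air, known schemes spend on the order of $m^2$ slots per coherence block on feedback, so a block of $T$ slots supports only about $\sqrt T$ users. In this paper we show that this square-root law is not a fundamental limit of feedback. We consider single-antenna nodes under Rayleigh block fading and a total power constraint, with no reciprocity, backhaul, or prior channel knowledge. Users without traffic may act as relays. When the number of users is a large enough polynomial in the signal-to-noise ratio $P$, any $m$ of them approach the multiplexing gain of IA once $T\gg m^{1.09}$. The exponent is governed by the complexity of matrix multiplication, and it tends to one if the matrix multiplication exponent is two. At finite $P$, we give an unconditional scheme whose required coherence time is linear in $m$ up to logarithmic factors. A converse for all schemes shows that $T$ must be at least linear in $m$. The required population is very large, and the case of a population that does not grow with $P$ remains open.

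## I. Introduction

In an interference channel, several sources share a medium to reach their own sinks. Interference alignment lets each of $m$ such users attain a multiplexing gain of $1/2$, so the sum rate at high signal-to-noise ratio (SNR) grows linearly with $m$ [1]. Relays and feedback cannot raise this figure in a fixed network whose channels are known [2]. The channels are not known in advance, however, and learning them consumes the resources that alignment is meant to save.

Without reciprocity, channel state information (CSI) must be fed back. Quantized feedback preserves the multiplexing gain if it is accurate enough [3]. El Ayach and Heath [4] proved the same for analog feedback and charged its duration to the coherence block. Their feedback phase lasts at least $m^2$ slots, because every cross channel is announced in turn. Later work has taken this quadratic cost as given and optimized the overhead and the cluster size around it [5], [6]. It limits a block of $T$ slots to $O(\sqrt T)$ users, whereas a single array with $T$ antennas can carry on the order of $T$ streams [7], [8]. Finite coherence is known to restrict even full cooperation [9], but it has not been clear whether the gap between $\sqrt T$ and $T$ is an inherent cost of feedback among separate nodes.

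Known ways of reaching linear overhead need an additional resource. Marzetta and Hochwald [10] use one array that receives all of the feedback. Coherent relay networks [11], [12] need each relay to know its outgoing channels, as it would under reciprocity. Opportunistic schemes [13]–[15] instead use a large population, which at high SNR must grow as a power of $P$. In their feedback-based forms, $m$ selected receivers must report identities of order $m\log P$ bits each. Sent one at a time, these reports again take on the order of $m^2$ slots.

In this paper we show that a population polynomial in $P$ suffices to make the overhead nearly linear, with every slot accounted for. To our knowledge, these are the first schemes for this model with subquadratic overhead. With $\omega<2.376$ the exponent of matrix multiplication and $\epsilon>0$ arbitrary, the results on multiplexing gain are as follows.

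| | Population | Order of the sum multiplexing gain |
|---|---|---|
| IA with broadcast feedback [4] | $m$ | $T^{1/2}$ |
| Theorem 6 | $P^{O(T)}$ | $T^{\omega/(2\omega-2)-\epsilon}$, which reaches $T^{0.86}$ |
| Theorem 5 | $P^{O(T^2)}$ | $T^{1/2+1/\omega-\epsilon}$, which reaches $T^{0.92}$ |
| Upper bound, Theorem 8 | any | $T$ |

Ordinary matrix multiplication already gives the exponents $3/4$ and $5/6$. For $P$ polynomial in $T$, Theorems 7 and 8 determine the sum rate to be $T$ up to logarithmic factors.

The idea is to compute the precoder inside the network, so that no node needs the full channel matrix at full precision. An idle node can see from pilots whether its incoming channels happen to have prescribed values, and it can then assume a role without announcing itself. Successive layers of such nodes form a circuit with many parallel wires. The circuit carries CSI from the sinks and inverts the channel on the way. It ends at relays that overheard all of the data in earlier blocks, and these relays zero-force.

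Selecting receivers by their channels comes from [13], [14], storing traffic at relays from [16], and decoding integer combinations from [17]. We also use Beneš networks [18], the distributed matrix product of [19], and Newton inversion as in [20]. Our contribution is to build and operate such a circuit within one coherence block, although no node knows its outgoing channels.

We use the following notation. Logarithms are base two, $\|\cdot\|$ is the Euclidean or operator norm, and $\mathbf A^*$ is the conjugate transpose. The Gaussian integers are $\mathbb Z[\mathrm i]$, and $\mathbf e_k$ is the $k$th unit vector. The letter $c$ denotes large absolute constants, which may differ between occurrences, and $c_\epsilon$ may also depend on $\epsilon$.

## II. System Model and Background

In this section we describe the two-way interference channel and recall the facts about matrix multiplication that we need.

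### A. Interference Channel Model

There are $K$ users, each with a single-antenna source and a single-antenna sink. Time is divided into blocks of $T$ slots. A schedule fixed in advance declares each slot forward or reverse. The sinks in a forward slot, and the sources in a reverse slot, receive respectively

$$\mathbf y=\mathbf H\mathbf x+\mathbf z,\qquad \mathbf y=\mathbf G\mathbf x+\mathbf z .$$

The entries of $\mathbf H$, $\mathbf G$ and $\mathbf z$ are independent $\mathcal{CN}(0,1)$. The two matrices are redrawn independently in each block and are initially unknown to all nodes. There are no other links. A node's transmission depends only on its own past observations and, for a source, its own message.

The expected value of $\|\mathbf x\|^2$, averaged over time, is at most $P$. This constraint is on the total power, so additional users bring no additional energy.

Users $1,\dots,m$, with $m\ge2$, are *active*. The others are *idle* and may relay. Let $C$ be the supremum of the rates that all active users can achieve simultaneously, in bits per slot, counting slots in both directions. The $K$-user channel then has sum capacity at least $mC$, and rotating the active set shares this rate equally among all users.

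### B. Matrix Multiplication

A bilinear algorithm for $q\times q$ matrices forms $R$ pairs of linear combinations of the entries of the two factors. It multiplies each pair and expresses every entry of the result as a linear combination of these products. The algorithm remains valid when the entries are themselves matrices.

Let $R(q)\ge q^2$ be the least such $R$ with rational coefficients. The exponent $\omega$ is the least number such that $R(q)\le c_\epsilon q^{\omega+\epsilon}$ for all $q$ and all $\epsilon>0$. It satisfies $2\le\omega<2.376$ [21]. We write

$$\theta=\frac{2\omega}{\omega+2}<1.086 .$$

## III. Feedback Through Idle Users

In this section we construct the circuit and reduce communication to the task of distributing a precoder. We assume throughout that $T\ge c$ and $P\ge T^c$.

### A. Selecting Relays

Let $j\le T$ bound the number of tests, defined below, that a node undergoes for one role. The scheme uses only $K_0=\lceil P^{cjT}\rceil$ users. Put

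$$\zeta=2\sqrt{\ln K_0},\qquad \sigma=\sqrt{P/(4T)},\qquad \Delta=8\zeta\sqrt T .$$

Note that $\zeta\le cT\sqrt{\log P}$. A *word* is a point of $\Delta\mathbb Z[\mathrm i]$ of modulus at most $\sigma$. A word carries at least $\frac12\log P$ bits.

A *terminal* is a set of nodes on the same side of the channel that store the same data and act alike. It has an actual size $N$ and a nominal size $\mu$ known to its members. When the terminal sends $x$, each member transmits $x/\sqrt\mu$. Its *gain* to a node on the other side is therefore the sum of the channel coefficients from its members, divided by $\sqrt\mu$. Every active node is a terminal with $N=\mu=1$.

New terminals are selected by *tests*. Let $Q_1,\dots,Q_r$, with $r\le T$, be disjoint terminals on one side. They send the pilot $\sqrt P/2$ one after another, and each node on the other side divides what it receives by $\sqrt P/2$ to estimate its gains.

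A new terminal is specified by a *pool* of nodes and a *target* $\mathbf t\in\mathbb C^r$, with $|t_i|\le2$, known to the pool. It consists of the pool nodes whose $i$th estimate is within $P^{-1/2}$ of $t_i$ for every $i$. Its nominal size is that of the pool, multiplied by the probability of passing the test when every $Q_i$ has $N=\mu$. The same $r$ pilots serve any number of pools.

All of our schemes obey three rules.

1. The idle nodes on each side are divided in advance into $T^3$ fixed pools of equal size, for which $N=\mu$. A pool is one of these or a previously selected terminal. Pools in simultaneous use are disjoint.
2. A pool has not transmitted in the block of its test. No node is tested twice in one block against the same transmitting node.
3. In each slot, either one terminal sends a pilot, or at most $T$ terminals send symbols of modulus at most $\sigma$. Values outside their intended range are clipped.

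Active nodes and fixed pools have *depth* zero. A selected terminal has depth one more than the largest depth among its pool and the terminals it is tested against. Depths never exceed $2T$ below.

**Lemma 1.** *Consider the terminals selected during at most $T$ consecutive blocks, starting from the active nodes and fixed pools. Outside an event of probability $K_0^{-2}$, the following hold.*

*(a) Every noise sample has modulus at most $\zeta$, and every terminal has $|N/\mu-1|\le1/P$.*

*(b) Suppose $Q_1,\dots,Q_r$ simultaneously send $x_1,\dots,x_r$, with $|x_i|\le\sigma$ and $\sum_i t_ix_i\in\Delta\mathbb Z[\mathrm i]$. Then every member of a terminal selected against them in that block with target $\mathbf t$ recovers this sum exactly.*

*The power constraint is also satisfied.*

*Proof:* See the Appendix. ∎

The active sinks are never tested. Consequently, given all earlier selections, their gains from newly selected source-side terminals are independent $\mathcal{CN}(0,N/\mu)$ variables.

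### B. Routing and Computation

**Lemma 2.** *Suppose at most $r\ge2$ terminals on one side must send words to at most $r$ new terminals in a fixed pattern, and no terminal sends or receives more than $\ell$ words. Selecting the new terminals and delivering the words takes $O((r+\ell)\log r)$ slots. The new terminals may be placed on either side and drawn from prescribed pools. All selections may be made before the words are known.*

*Proof:* Round $r$ up to a power of two. By König's edge-coloring theorem, the traffic splits into at most $\ell$ partial permutations. By the Beneš theorem [18], there is a fixed sequence of $2\log r-1$ perfect matchings of $\{1,\dots,r\}$ such that every permutation is obtained by swapping some of the pairs in each matching in turn.

For each matching, select a layer of $r$ terminals against the preceding layer, using $r$ pilots. If $i$ and $i'$ are matched, the new terminals $i$ and $i'$ both have target $\mathbf e_i+\mathbf e_{i'}$. Coordinates of absent senders are omitted.

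To carry one permutation across a layer, let the lower-numbered terminal of every pair send its word in one slot, and the other terminal in the next. By Lemma 1(b), both successors recover both words, and each keeps the one assigned to it. Each layer thus costs $r+2\ell$ slots. One additional layer, with targets $\mathbf e_i$, changes the final side if necessary. ∎

We call one application of Lemma 2 a *round*. The next lemma adapts the algorithm of [19].

**Lemma 3.** *Fix integers $q,a,u\ge1$ and $r\ge\max\{2,a^2,uR(q)\}$, and let $P$ be sufficiently large. Let $\mathbf U$ be $qa\times qa$ and $\mathbf S$ be $qa\times uqa$, with Gaussian integer entries of $O(\log P)$ bits. Suppose they are held by $O(r)$ terminals on one side, with $O(r)$ entries each. Then $\mathbf U\mathbf S$ can be computed in $O(r\log r)$ slots and left distributed in the same way. A bounded number of other such matrices can be carried along.*

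*Proof:* Cut the matrices into $a\times a$ blocks and apply the bilinear algorithm $u$ times, using three rounds.

In the first round, terminal $(x,y)\in\{1,\dots,a\}^2$ collects entry $(x,y)$ of every block. These are $O(uq^2)=O(r)$ numbers. It computes entry $(x,y)$ of each of the $2uR(q)$ required linear combinations.

In the second round these entries go to $uR(q)$ terminals, one for each product. Each receives $2a^2$ numbers and multiplies its two blocks.

In the third round, a new terminal $(x,y)$ collects entry $(x,y)$ of every product. It computes entry $(x,y)$ of every block of $\mathbf U\mathbf S$.

Other matrices travel in additional terminals indexed by $(x,y)$. Every terminal sends and receives $O(r)$ numbers. The coefficients of the algorithm do not depend on $P$, so after clearing denominators each number occupies $O(1)$ words for large $P$. Lemma 2 now gives the claim. ∎

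### C. Data Transmission

A *batch* is an $m\times L$ matrix $\mathbf S$ whose $k$th row contains data for user $k$. A *holder* is a source-side terminal that knows the whole batch and has not yet transmitted.

**Lemma 4.** *Let $K\ge P^{cT^2}$ and $\Lambda\ge1$. Suppose that, starting from $T$ disjoint holders, a procedure lasting $\tau_0$ slots selects terminals $V_1,\dots,V_v$ from distinct holders, with one test each, and gives $V_i$ the $i$th row of a $v\times m$ matrix $\mathbf M$. Let $\mathbf A$ be the $m\times v$ matrix of their gains to the active sinks. If, with probability at least $1-\delta$,*

$$\max_{i,k}|M_{ik}|\le\Lambda,\qquad \|\mathbf I-\mathbf A\mathbf M\|\le\Lambda/\sqrt P, \tag{1}$$

*then*

$$C\ge\frac12\Big(1-\frac{\tau_0+c\sqrt{mT}}{T}\Big)\log P-\delta\log P-c\log(T\Lambda\log P). \tag{2}$$

*Proof:* We may assume that the right side of (2) is positive. Put

$$w=\big\lceil\sqrt{T/m}\,\big\rceil,\qquad n=mw,\qquad \ell=\Big\lfloor\frac{T-\tau_0-m-n}{2w+1}\Big\rfloor,\qquad L=w\ell .$$

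Then $n\le2\sqrt{mT}<T$ and $L\ge\frac12(T-\tau_0-c\sqrt{mT})$.

Data symbols are words of modulus at most $\sigma/(m\Lambda)$. Their alphabet $\mathcal A$ satisfies

$$\log P-c\log(T\Lambda\log P)\le\log|\mathcal A|\le\log P .$$

Cut each row of a batch into $w$ fragments of $\ell$ symbols. Number the fragments $1,\dots,n$, and let $k(i)$ be the owner of fragment $i$. Fragment $i$ of batch $b$ leaves its source in block $b+i$, and the batch is delivered in block $b+n+1$. Each batch is assigned $T$ fixed source-side pools, which are reused after $n+1$ blocks. Every block has three phases.

*Collection.* The active sources send $m$ pilots. These select sink-side terminals $F_1,\dots,F_n$, where $F_i$ has target $\mathbf e_{k(i)}$. The sources then simultaneously send their $w$ scheduled fragments in $L$ slots, and $F_i$ records the fragment numbered $i$.

*Sharing.* The terminals $F_1,\dots,F_n$ send $n$ pilots and then forward their fragments simultaneously in $\ell$ slots. In block $b+i$, each pool of batch $b$ is tested with target $\mathbf e_i$ and replaced by its survivors, who record fragment $i$. After $n$ blocks, the survivors of each pool know every fragment. This produces $T$ holders.

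*Delivery.* Run the assumed procedure on the holders of the batch that is due. Then $V_i$ sends the $i$th row of $\mathbf M\mathbf S$ in $L$ slots. Under (1), its symbols have modulus at most $\sigma$. For a column $\mathbf s$ of $\mathbf S$, sink $k$ receives $s_k$ with an error of at most

$$\|\mathbf I-\mathbf A\mathbf M\|\,\|\mathbf s\|+\zeta\le1+\zeta<\Delta/2 .$$

It therefore recovers $s_k$ by rounding.

The three phases take $m+n+\ell+2L+\tau_0\le T$ slots. A holder undergoes at most $n+1\le T$ tests, so Lemma 1 applies with $j=T$. A batch is thus delivered correctly except with probability $\delta+K_0^{-2}$, whatever its contents.

Batches that are $n+1$ apart occupy disjoint blocks. By Fano's inequality, independent random outer codes on the $n+1$ interleaved sequences of batches achieve the rate

$$\frac{(1-\delta-K_0^{-2})L\log|\mathcal A|-1}{T}.$$

This gives (2). ∎

## IV. Degrees of Freedom with Overhead

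In this section we give two procedures that satisfy (1). The first has a duration independent of $P$ and therefore yields a multiplexing gain. The second is shorter at moderate SNR. We then prove the upper bound.

### A. Multiplexing Gain

**Theorem 5.** *Fix $m$, $T$ and $\epsilon>0$, and let $K\ge P^{cT^2}$. Then*

$$\liminf_{P\to\infty}\frac{C}{\log P}\ge\frac12\left(1-\frac{c_\epsilon m^{\theta+\epsilon}}{T}-c\sqrt{\frac mT}\right).$$

*Proof:* We may assume the right side is positive. Let $\gamma=\omega+\epsilon$ and

$$q=\lceil m^{2/(\gamma+2)}\rceil,\qquad a=\lceil m^{\gamma/(\gamma+2)}\rceil,\qquad r=\max\{a^2,R(q)\}.$$

Then $m\le qa\le r\le c_\epsilon m^{\theta+\epsilon/4}$. After padding with zeros, Lemma 3 with $u=1$ multiplies $m\times m$ matrices in $O(r\log r)$ slots.

The computation below has a fixed traffic pattern. First select all of its terminals, beginning with tests against the active sinks and ending with $V_1,\dots,V_m$, which are drawn from the holders. Next, the $V_i$ send pilots. Sink $k$ estimates row $k$ of $\mathbf A$ and rounds it to the grid $\lceil P\rceil^{-1}\mathbb Z[\mathrm i]$. The resulting matrix satisfies

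$$\|\widehat{\mathbf A}-\mathbf A\|\le3m\zeta/\sqrt P .$$

The entries of $\mathbf A$ are independent Gaussian variables with variances in $[1/2,2]$. Hence $\|\mathbf A\|$ and $\|\mathbf A^{-1}\|$ are both at most $\log P$ with probability tending to one. Assume this event.

We begin with a coarse inverse. Each sink also rounds its row to the grid $P^{-1/m}\mathbb Z[\mathrm i]$. A coarse row has $O(\log P+m\log\log P)$ bits, so it occupies $O(1)$ words for large $P$. One round brings all coarse rows to a single terminal. That terminal inverts the coarse matrix, rounds the inverse to the same grid, and sends its rows to $m$ terminals in a second round. The matrix $\widehat{\mathbf A}$ is carried along. After rounding to the fine grid, the approximate inverse $\mathbf M_0$ satisfies

$$\|\mathbf I-\widehat{\mathbf A}\mathbf M_0\|\le P^{-1/m+o(1)} .$$

We now refine it. Let $\mathbf M_{s+1}$ be $\mathbf M_s(2\mathbf I-\widehat{\mathbf A}\mathbf M_s)$ rounded to the fine grid. Each step takes two applications of Lemma 3. Since

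$$\mathbf I-\widehat{\mathbf A}\mathbf M_s(2\mathbf I-\widehat{\mathbf A}\mathbf M_s)=(\mathbf I-\widehat{\mathbf A}\mathbf M_s)^2,$$

induction gives

$$\|\mathbf I-\widehat{\mathbf A}\mathbf M_s\|\le P^{-\min\{2^s/m,\,1\}+o(1)},\qquad \|\mathbf M_s\|\le3\log P .$$

Let $\mathbf M$ be the matrix obtained after $\lceil\log m\rceil$ steps. A last round brings its $i$th row to $V_i$. For large $P$,

$$\|\mathbf I-\mathbf A\mathbf M\|\le P^{-1+o(1)}+\frac{9m\zeta\log P}{\sqrt P}\le\frac{\log^2P}{\sqrt P}.$$

Thus (1) holds with $\Lambda=\log^2P$ and $\delta\to0$. The duration is $\tau_0=O(r\log r\log m)\le c_\epsilon m^{\theta+\epsilon}$, and Lemma 4 completes the proof. ∎

The exponent $T^2$ in the population is needed only so that holders can overhear an entire batch. If the circuit also precodes the data, a smaller population suffices and no data is stored between blocks.

**Theorem 6.** *For every $\epsilon>0$ and $T\ge c_\epsilon$ there is an $m\le T$ such that, with $K\ge P^{cT}$,*

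$$\liminf_{P\to\infty}\frac{mC}{\log P}\ge c_\epsilon^{-1}\,T^{\frac{\omega}{2\omega-2}-\epsilon}.$$

*Proof:* Put $\gamma=\omega+\epsilon$, $r=\lfloor T/(c\log^2T)\rfloor$ and $a=\lfloor\sqrt r\rfloor$. Choose $b_\epsilon\ge1$ with $R(q)\le b_\epsilon q^\gamma$ for all $q$, and set

$$q=\big\lfloor(a/b_\epsilon)^{1/(\gamma-1)}\big\rfloor,\qquad m=qa,\qquad u=\lfloor r/m\rfloor,\qquad L=um .$$

Then $R(q)\le m\le r$, so $uR(q)\le r$ and $r/2\le L\le r$.

In each block, the active sources send a new $m\times L$ batch $\mathbf S$ to $m$ sink-side terminals with targets $\mathbf e_k$. These terminals and the active sinks form the first layer of the circuit. Run the inversion in the proof of Theorem 5 with the present $q$, $a$ and $r$, carrying $\mathbf S$ along and drawing the $V_i$ from fixed pools. Compute $\mathbf M\mathbf S$ by Lemma 3 and route its $i$th row to $V_i$. The $V_i$ then transmit as in the delivery phase of Lemma 4, with $\Lambda=\log^2P$.

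This takes $O(r\log^2T)\le T$ slots, by the choice of the constant in $r$. Every node is tested at most once, so Lemma 1 applies with $j=1$. With probability tending to one, each block delivers $mL$ symbols of $(1-o(1))\log P$ bits. The sum multiplexing gain is therefore at least $mL/T\ge m/(c\log^2T)$.

Finally, $m\ge c_\epsilon^{-1}r^{\gamma/(2\gamma-2)}$, and $\gamma/(2\gamma-2)\ge\omega/(2\omega-2)-\epsilon/2$. ∎

### B. Sum Rate at Finite SNR

The channel itself can multiply by any matrix that is known before the receiving terminal is selected. This suggests adding transmitters in stages, with each stage reducing the residual interference left by the earlier ones.

**Theorem 7.** *Let $K\ge P^{cT^2}$ and $P\ge2$. Then*

$$C\ge\frac12\Big(1-\frac\tau T\Big)\log P-c\log T,\qquad \tau=c\,(m+\log T)\log T\log P+c\sqrt{mT},$$

*whenever $T\ge2$.*

*Proof:* The claim is trivial unless $\tau<T$ and $P\ge T^c$. We may therefore assume $\log P\le T$, so that $\zeta,\Delta\le T^c$. Put $r=\lceil c(m+\log T)\rceil$ and $\Lambda=2\zeta T^4$.

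Before stage $s=0,1,\dots$, let $\mathbf A$ and $\mathbf M$ be the gain matrix and precoder of the transmitters added so far. Let $\mathbf E=\mathbf I-\mathbf A\mathbf M$, so that initially $\mathbf E=\mathbf I$. We maintain

$$\|\mathbf E\|\le2^{-s},\qquad \max_{i,k}|M_{ik}|\le1, \tag{3}$$

and stop as soon as $2^{-s}<\Lambda/\sqrt P$. There are at most $\log P$ stages, each with five steps.

1. The existing transmitters send the $m$ columns of $\sigma\mathbf M$. Sink $k$ thereby measures row $k$ of $2^s\mathbf E$, with error at most $2^s\zeta/\sigma\le T^{-3}$ in each entry. Rounding to $T^{-3}\mathbb Z[\mathrm i]$ gives a matrix $\widehat{\mathbf E}$ with $\|\widehat{\mathbf E}-2^s\mathbf E\|\le2T^{-2}$.

2. One round brings column $l$ of $\widehat{\mathbf E}$ to a new source-side terminal, for $l=1,\dots,m$. That terminal is then tested against the active sinks, with this column as its target. Call the survivors $B_l$.

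3. Select the layers of a round from $B_1,\dots,B_m$ to $r$ new transmitters, drawn from unused holders. The new transmitters send pilots. The sinks estimate the $m\times r$ gain matrix $\mathbf A_s$ and round it to $T^{-3}\mathbb Z[\mathrm i]$, obtaining $\widehat{\mathbf A}_s$ with $\|\widehat{\mathbf A}_s-\mathbf A_s\|\le2T^{-2}$.

4. For $i=1,\dots,r$, the sinks simultaneously send $T^6\Delta$ times the conjugates of their entries in column $i$ of $\widehat{\mathbf A}_s$. By Lemma 1(b), $B_l$ recovers column $l$ of $\widehat{\mathbf A}_s^*\widehat{\mathbf E}$ exactly.

5. The round prepared in step 3 brings row $i$ of this product to the $i$th new transmitter. The new transmitters adopt the precoder $2^{-s}\widehat{\mathbf A}_s^*\widehat{\mathbf E}/r$.

An $m\times r$ standard Gaussian matrix $\mathbf B$ with $r\ge cm$ satisfies $\|\mathbf I-\mathbf B\mathbf B^*/r\|\le1/8$ except with probability $2e^{-r/c}$ [22]. The column variances of $\mathbf A_s$ are within $1/P$ of one. By the choice of $r$, it follows that

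$$\|\mathbf I-\mathbf A_s\mathbf A_s^*/r\|\le1/4$$

except with probability $T^{-2}$. On this event $\|\mathbf A_s\|\le2\sqrt r$. Hence the symbols in step 4 have modulus at most $T^7\Delta\le\sigma$, every routed number fits in one word, and the new precoder has norm at most one.

The new residual $\mathbf E'$ satisfies

$$2^s\mathbf E'=\Big(\mathbf I-\frac{\mathbf A_s\mathbf A_s^*}{r}\Big)2^s\mathbf E+\frac{\mathbf A_s}{r}\Big(\mathbf A_s^*\,2^s\mathbf E-\widehat{\mathbf A}_s^*\widehat{\mathbf E}\Big).$$

The first term has norm at most $1/4$, and the second has norm $O(T^{-2})$. Thus (3) holds for stage $s+1$.

Each stage lasts $O(r\log T)$ slots, and at most $r\log P\le T$ holders are used in total. At termination (1) holds, with $\delta\le T^{-2}\log P\le1/T$. Lemma 4 gives the result. ∎

### C. Upper Bound

The next bound extends the observation of [7] that no more than $T$ transmit antennas are useful. Here the inputs may depend on feedback and on any number of relays.

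**Theorem 8.** *For all $m$, $K$, $T$ and $P$,*

$$mC\le T\log(1+P/T)+T\log(1+m).$$

*Proof:* By adding silent users we may assume $K\ge T$. Let $\mathbf H_0$ be the $m$ rows of $\mathbf H$ belonging to the active sinks, and let $Y$ be all outputs of these sinks. Let $W$ be the messages. Let $U$ contain all randomness other than $W$, the matrices $\mathbf H_0$, and the noise at the active sinks. Every forward input is then a function of $W$, $U$, and the past of $Y$.

In each block, apply Gram–Schmidt orthogonalization to the forward inputs as they occur. Whenever an input lies in the span already constructed, choose a new orthogonal direction by a fixed rule. Complete the list to $T$ orthonormal vectors $\mathbf u_1,\dots,\mathbf u_T$.

The vector $\mathbf u_t$ depends on the current $\mathbf H_0$ only through $\mathbf H_0\mathbf u_1,\dots,\mathbf H_0\mathbf u_{t-1}$. By rotational invariance,

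$$\widetilde{\mathbf H}=[\mathbf H_0\mathbf u_1,\dots,\mathbf H_0\mathbf u_T]$$

is therefore an $m\times T$ standard Gaussian matrix. These matrices are independent across blocks and independent of $W$, $U$, and the noise. In a forward slot the active sinks receive $\widetilde{\mathbf H}\widetilde{\mathbf x}+\mathbf z$, where $\widetilde{\mathbf x}\in\mathbb C^T$ and $\|\widetilde{\mathbf x}\|=\|\mathbf x\|$.

Reveal $U$ and all matrices $\widetilde{\mathbf H}$ to a joint decoder. By the Gaussian maximum entropy bound, each forward slot contributes at most $\mathbb E\log\det(\mathbf I+\widetilde{\mathbf H}\mathbf Q\widetilde{\mathbf H}^*)$ to the mutual information with $W$, where $\mathbf Q=\mathbb E[\widetilde{\mathbf x}\widetilde{\mathbf x}^*\mid\widetilde{\mathbf H}]$. With $\mathbf D=\mathbf I+\widetilde{\mathbf H}^*\widetilde{\mathbf H}\succeq\mathbf I$,

$$\det(\mathbf I+\widetilde{\mathbf H}\mathbf Q\widetilde{\mathbf H}^*)\le\det(\mathbf I+\mathbf D^{1/2}\mathbf Q\mathbf D^{1/2})\le\det\mathbf D\,\det(\mathbf I+\mathbf Q).$$

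Concavity gives $\mathbb E\log\det\mathbf D\le T\log(1+m)$. It also bounds the time average of $\mathbb E\log\det(\mathbf I+\mathbf Q)$ by $T\log(1+P/T)$. Fano's inequality completes the proof. ∎

**Corollary 9.** *Fix $0<d<1/2$. Let $T_d(m)$ be the shortest coherence time at which each of $m$ users can attain multiplexing gain $d$ with a population polynomial in $P$. For every $\epsilon>0$,*

$$dm\le T_d(m)\le O\big(m^{\theta+\epsilon}\big),$$

*where the implied constant depends only on $d$ and $\epsilon$.*

*Proof:* Combine Theorems 5 and 8. ∎

In particular, $T_d(m)=m^{1+o(1)}$ if $\omega=2$. Any converse showing that $T_d(m)\ge m^{1+\eta}$ for some $\eta>0$ and all large $m$ would prove that $\omega>2$.

**Corollary 10.** *Let $P=T^{\beta}$ for a fixed $\beta\ge c$, and let $K\ge P^{cT^2}$. For large $T$,*

$$\frac{T}{c\log T}\le\max_{m\le T}\,mC\le c\,\beta\,T\log T .$$

*Proof:* The upper bound follows from Theorem 8. For the lower bound, take $m=\lfloor T/(c\log T\log P)\rfloor$ in Theorem 7. Then $\tau\le T/2$ and $C\ge\frac18\log P$. ∎

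## V. Conclusions

In this paper we showed that the multiplexing gain of interference alignment can be approached with nearly linear overhead, without reciprocity, backhaul, or free channel knowledge. The quadratic cost in earlier schemes comes from announcing every channel coefficient to every node. With enough idle users, the reverse channel can carry different information to different relays in parallel, and the precoder can be computed as that information travels.

The results concern what is possible in principle, since the populations involved are far beyond practical sizes. We have not shown that the square-root law fails when $K$ is fixed as $P$ grows. We have also not closed the gap between the exponents $1$ and $\theta$ in Corollary 9. Both questions remain open.

## Appendix: Proof of Lemma 1

Consider an ideal execution in which every member of a terminal is handed each value that it is meant to recover. We show that (a) holds in this execution with the stated probability, and that (a) implies (b). By induction over slots, the actual execution then coincides with the ideal one.

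*Noise.* There are at most $K_0T^2$ noise samples. Each exceeds $\zeta$ in modulus with probability $e^{-\zeta^2}=K_0^{-4}$. The probability that any does so is at most $K_0^{-2}/2$.

*Sizes.* By rule 2, the channel coefficients examined in a test have not influenced any earlier step of the ideal execution. Given the past, the estimates are therefore independent across pool nodes and across the terminals $Q_i$. The $i$th estimate has distribution $\mathcal{CN}(0,N_i/\mu_i+4/P)$.

On the disc of radius three, the density of $\mathcal{CN}(0,s)$ is bounded below by a positive constant for $s\in[1/2,2]$, and its logarithm is Lipschitz in $s$. It follows that the nominal probability $p$ of passing a test is at least $P^{-2T}$. Every nominal size thus satisfies

$$\mu\ge\frac{K_0P^{-2jT}}{2T^3}\ge K_0^{1/2}.$$

It also follows that, if all $|N_i/\mu_i-1|\le\eta\le1/(cT)$, the actual probability of passing is between $pe^{-cT\eta}$ and $pe^{cT\eta}$.

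Given the past, the size of the new terminal is binomial. By the Chernoff bound, it is within a factor $1\pm K_0^{-1/8}$ of its mean, except with probability $2\exp(-K_0^{1/4}/c)$. The number of terminals is polynomial in $T$, so the union of these exceptional events has probability at most $K_0^{-2}/2$.

Outside this union, the largest relative size error $\eta_h$ up to depth $h$ obeys

$$\eta_0=0,\qquad \eta_{h+1}\le cT\eta_h+2K_0^{-1/8}.$$

For $h\le2T$ this gives $\eta_h\le(cT)^{2T}K_0^{-1/8}\le1/P$, because $P\ge T^c$ and $K_0\ge P^{cT}$. This proves (a).

*Reception.* Under (a), each estimate is within $2\zeta/\sqrt P$ of the true gain. A selected node therefore has true gains within $3\zeta/\sqrt P$ of its target. Its received signal differs from $\sum_it_ix_i$ by at most

$$T\cdot\frac{3\zeta}{\sqrt P}\cdot\sigma+\zeta\le3\zeta\sqrt T<\frac\Delta2 .$$

Rounding to $\Delta\mathbb Z[\mathrm i]$ proves (b).

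*Power.* Under (a), rule 3 bounds the total power in each slot by $P/2$. Otherwise the total power is at most $K_0P$, which contributes at most $P/K_0$ to the expectation. The power constraint therefore holds. ∎

## References

[1] V. R. Cadambe and S. A. Jafar, "Interference alignment and degrees of freedom of the K-user interference channel," *IEEE Trans. Inf. Theory*, vol. 54, no. 8, 2008.

[2] V. R. Cadambe and S. A. Jafar, "Capacity of wireless networks within o(log(SNR)): The impact of relays, feedback, cooperation and full-duplex operation," arXiv:0802.0534.

[3] H. Bölcskei and J. Thukral, "Interference alignment with limited feedback," *Proc. IEEE Int. Symp. Inf. Theory*, 2009.

[4] O. El Ayach and R. W. Heath, Jr., "Interference alignment with analog channel state feedback," arXiv:1010.2787.

[5] O. El Ayach, A. Lozano, and R. W. Heath, Jr., "On the overhead of interference alignment: Training, feedback, and cooperation," arXiv:1204.6100.

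[6] R. Brandt, R. Mochaourab, and M. Bengtsson, "Interference alignment-aided base station clustering using coalition formation," arXiv:1511.04126.

[7] T. L. Marzetta and B. M. Hochwald, "Capacity of a mobile multiple-antenna communication link in Rayleigh flat fading," *IEEE Trans. Inf. Theory*, vol. 45, no. 1, 1999.

[8] L. Zheng and D. N. C. Tse, "Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel," *IEEE Trans. Inf. Theory*, vol. 48, no. 2, 2002.

[9] A. Lozano, R. W. Heath, Jr., and J. G. Andrews, "Fundamental limits of cooperation," arXiv:1204.0011.

[10] T. L. Marzetta and B. M. Hochwald, "Fast transfer of channel state information in wireless systems," *IEEE Trans. Signal Process.*, vol. 54, no. 4, 2006.

[11] A. F. Dana and B. Hassibi, "On the power efficiency of sensory and ad hoc wireless networks," *IEEE Trans. Inf. Theory*, vol. 52, no. 7, 2006.

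[12] H. Bölcskei, R. U. Nabar, Ö. Oyman, and A. J. Paulraj, "Capacity scaling laws in MIMO relay networks," *IEEE Trans. Wireless Commun.*, vol. 5, no. 6, 2006.

[13] M. Sharif and B. Hassibi, "On the capacity of MIMO broadcast channels with partial side information," *IEEE Trans. Inf. Theory*, vol. 51, no. 2, 2005.

[14] S. Cui, A. M. Haimovich, O. Somekh, and H. V. Poor, "Opportunistic relaying in wireless networks," *IEEE Trans. Inf. Theory*, vol. 55, no. 11, 2009.

[15] B. C. Jung, D. Park, and W.-Y. Shin, "Opportunistic interference mitigation achieves optimal degrees-of-freedom in wireless multi-cell uplink networks," *IEEE Trans. Commun.*, vol. 60, no. 7, 2012.

[16] M. Grossglauser and D. N. C. Tse, "Mobility increases the capacity of ad hoc wireless networks," *IEEE/ACM Trans. Netw.*, vol. 10, no. 4, 2002.

[17] B. Nazer and M. Gastpar, "Compute-and-forward: Harnessing interference through structured codes," *IEEE Trans. Inf. Theory*, vol. 57, no. 10, 2011.

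[18] V. E. Beneš, *Mathematical Theory of Connecting Networks and Telephone Traffic*. Academic Press, 1965.

[19] K. Censor-Hillel, P. Kaski, J. H. Korhonen, C. Lenzen, A. Paz, and J. Suomela, "Algebraic methods in the congested clique," *Proc. ACM Symp. Principles of Distributed Computing*, 2015.

[20] V. Pan and J. Reif, "Efficient parallel solution of linear systems," *Proc. ACM Symp. Theory of Computing*, 1985.

[21] D. Coppersmith and S. Winograd, "Matrix multiplication via arithmetic progressions," *J. Symbolic Comput.*, vol. 9, no. 3, 1990.

[22] R. Vershynin, "Introduction to the non-asymptotic analysis of random matrices," in *Compressed Sensing: Theory and Applications*. Cambridge Univ. Press, 2012.
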